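\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Out}{\mathrm{Out}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Negatively curved Riemannian foliations]{Negatively curved Riemannian
foliations without simply connected leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the Riemannian foliations on a compact manifold
whose leaves have dimension at least three, are negatively curved and are not
simply connected. Such a foliation develops onto a compact manifold, its leaves
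are modeled on a word hyperbolic group, and an associated frame bundle is a
suspension. As an application, the foliation is taut, and if it is transversely
modeled on a symmetric space of non-compact type then all its leaves are compact.
\end{abstract}

\maketitle

\section{Introduction}

A foliation $\F$ on a manifold $M$ is \emph{Riemannian} if its holonomy
pseudogroup preserves a metric. The main examples are the \emph{transversely
homogeneous} foliations modeled on $G/K$, with $K$ compact, and in particular the
\emph{Lie foliations}, for which $K$ is trivial. Fedida \cite{Fedida} and
Blumenthal \cite{Blumenthal} described them by means of a holonomy morphism and a
developing map. Molino \cite{Molino} attached to every Riemannian foliation on a
compact manifold a Lie foliation with dense leaves, whose Lie algebra is called
the \emph{structural Lie algebra} of $\F$.

These theorems do not tell us which holonomy groups occur. Mac\'ias-Virg\'os and
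Mart\'in-M\'endez \cite{MM} related the holonomy group of a transversely
homogeneous foliation to its \emph{unimodularity}, that is, to the non-vanishing
of its top basic cohomology. For oriented Riemannian foliations this property is
equivalent to tautness \cite{Masa}. They showed, under suitable hypotheses, that
when it fails either the manifold, the leaf closures or an associated principal
bundle fiber over $S^1$.

One can also ask how the transverse structure is constrained by the leaves.
Carri\`ere \cite{Carriere} proved that the structural Lie algebra is abelian when
the leaves have dimension one. Zimmer \cite{Zimmer} proved that the holonomy group
of a Lie foliation is arithmetic when the leaves are dense and isometric to a
symmetric space of non-compact type without factors of rank one. Meigniez and
Nozawa \cite{MN} removed the assumption that the leaves be simply connected, and
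allowed all factors except the hyperbolic plane. They showed that the foliation is
then homogeneous, up to a finite covering. All these rigidity results use the
symmetry of the leaves.

In this paper the leaves have arbitrary negative curvature. We say that $\F$ is
\emph{negatively curved} if, for some Riemannian metric on $M$, all the leaves
have negative sectional curvature. The obvious examples are \emph{suspensions}:
one takes a compact negatively curved manifold $L$ and an isometric action of
$\pi_1(L)$ on a compact manifold $B$, and foliates
$\pi_1(L)\backslash(B\times\widetilde L)$ by the images of the slices
$\{b\}\times\widetilde L$. If the action is not faithful, no leaf is simply
connected. We shall prove that every example without simply connected leaves has
this structure.

We denote by $V(\F)\to M$ the bundle of orthonormal $2$-frames tangent to the
leaves, and by $S^{(3)}$ the space of ordered triples of distinct points of a
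space $S$.

\begin{theorem}\label{MAIN}
Let $\F$ be a negatively curved Riemannian foliation of dimension $n\geq 3$ on a
compact manifold $M$. Assume that no leaf is simply connected. Then there exist a
regular covering $\widehat M\to M$ with group $Q$, an isometric action of $Q$ on a
compact Riemannian manifold $B$, and an equivariant locally trivial bundle
$\widehat M\to B$, such that:
\begin{enumerate}
\item the fibers are the leaves of the lifted foliation, they are simply
connected, and the transverse metric is induced by that of $B$;
\item $Q$ is word hyperbolic, its boundary $\partial Q$ is an $(n-1)$-sphere, and
the inclusion of each fiber in $\widehat M$ is a quasi-isometry;
\item $V(\F)$ is homeomorphic to the suspension
$Q\backslash(B\times(\partial Q)^{(3)})$, by a map that sends the preimages of
the leaves of $\F$ onto the images of the slices $\{b\}\times(\partial Q)^{(3)}$.
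\end{enumerate}
\end{theorem}

No hypothesis is made on the transverse structure or on the closures of the
leaves. When $Q$ is torsion-free, part (3) says that $V(\F)$ fibers over a compact
topological manifold, with fibers transverse to the leaves.

\begin{cor}\label{CORMAIN}
Under the hypotheses of Theorem \ref{MAIN}:
\begin{enumerate}
\item the structural Lie algebra of $\F$ is the Lie algebra of a compact group;
\item if $M$ and $\F$ are orientable, then $\F$ is unimodular and taut;
\item if the transverse Ricci curvature is negative, for instance if $\F$ is
transversely modeled on a symmetric space of non-compact type, then all the leaves
are compact.
\end{enumerate}
\end{cor}

So, in negative curvature, the simple connectivity assumed by Zimmer holds
automatically for the generic leaf as soon as the structural Lie algebra is not of
compact type. Theorem \ref{MAIN} is false for $n=2$, and also when simply
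connected leaves are allowed (Section \ref{EXAMPLES}). We do not treat these two
cases. Unlike \cite{MN}, we do not obtain a smooth conjugacy with a model.

When $\F$ is a fibration, the heart of the theorem is the finiteness of the outer
automorphism group of the fundamental group of the fiber \cite{Paulin,BeF}; see
\cite{FG} for bundles with negatively curved fibers. For non-compact leaves there
is no such group to start with. Instead, we prove that a closed geodesic in a leaf
of a Lie foliation keeps a bounded length \emph{on average} when it is moved
arbitrarily far in the transverse direction (Theorem \ref{AVERAGE}). The proof
combines a smooth version of Mineyev's bicombing \cite{Mineyev} with a linear
isoperimetric inequality. A related principle, for commensurators of hyperbolic
groups, appears in the recent work of Lazarovich, Krishna M S and Mj \cite{LKM}.
Our estimate forces the centralizer of a large finite set of leafwise loops to be
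a lattice in the transverse group. This lattice acts on the sphere at infinity of
the leaves through a profinite group, and the Hilbert--Smith theorem shows that
the action is finite.

That theorem is used only once, in Section \ref{GRAPH}, for the sphere $S^{n-1}$.
For $n\leq4$ it is contained in \cite{MZ,Pardon}. For $n\geq5$ we rely on the
recent preprint \cite{HS}.

The paper is organized as follows. Section \ref{PRELIM} collects the known results
that we need. In Section \ref{SPHERE} we define the action of $\pi_1(M)$ on the
sphere at infinity. Section \ref{LENGTH} contains the main estimate. In Section
\ref{LIE} we apply it to Lie foliations, and in Section \ref{GLOBAL} we prove
Theorem \ref{MAIN} and give examples.

\begin{remark}
Manifolds and foliations are smooth. Compact manifolds are connected and have no
boundary. We rescale the metric so that the curvature of the leaves lies in some
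interval $[-b^2,-1]$.
\end{remark}

\section{Preliminaries}\label{PRELIM}

\subsection{Negative curvature}\label{NEG}
Let $X$ be a complete simply connected $n$-manifold with curvature in $[-b^2,-1]$,
and let $\partial X\cong S^{n-1}$ be its sphere at infinity. We refer to \cite{BH}
for the Morse lemma and the boundary extension of quasi-isometries.

The \emph{translation length} of an isometry $a$ is $\ell(a)=\inf_x d(x,ax)$. We
have $d(x,a^kx)\geq k\,\ell(a)$ for $k\geq 1$. If $\ell(a)>0$, then $a$ has
exactly two fixed points in $\partial X$, one attracting and one repelling.

The geodesic cone from a vertex of a geodesic triangle over the opposite side has
area at most $\pi$.

An orthonormal $2$-frame $(v,w)$ determines three points of $\partial X$, namely
the endpoints of the rays directed by $-v$, $v$ and $w$. This defines a
homeomorphism
\begin{equation}\label{FRAMES}
V(X)\cong(\partial X)^{(3)}.
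\end{equation}
Indeed, the Busemann function of the third point is proper and strictly convex on
the geodesic joining the first two, so it has exactly one critical point there.

\begin{theorem}[Breuillard--Fujiwara \cite{BrF}]\label{BOCHI}
There is a universal constant $R_0$ such that, for every finite set $F$ of
isometries of $X$, some $x\in X$ satisfies
$$\max_{a\in F}d(x,ax)\leq R_0+\max_{a\in F\cup F^2}\ell(a).$$
\end{theorem}

\subsection{Groups acting on spheres}

\begin{theorem}[Bowditch \cite{Bowditch1}]\label{BOWDITCH}
Let a group $Q$ act by homeomorphisms on a sphere $S$ of positive dimension. If
the action on $S^{(3)}$ is properly discontinuous and cocompact, then $Q$ is word
hyperbolic and $S$ is equivariantly homeomorphic to $\partial Q$.
\end{theorem}

\begin{theorem}[\cite{Paulin,BeF,Bowditch2}]\label{PAULIN}
If the boundary of a word hyperbolic group $Q$ is a sphere of dimension at least
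two, then $\Out(Q)$ is finite.
\end{theorem}

In fact, if $\Out(Q)$ is infinite then $Q$ splits over a virtually cyclic
subgroup, and $\partial Q$ is disconnected or has a local cut point.

\begin{theorem}[Hilbert--Smith theorem \cite{MZ,Pardon,HS}]\label{HSTH}
A second countable locally compact group that acts faithfully and continuously on
a connected manifold is a Lie group.
\end{theorem}

\subsection{Lie foliations}\label{LIEPRE}
Let $G$ be a simply connected Lie group, and let $Y$ be a compact manifold with a
Lie $G$-foliation. Put $\Pi=\pi_1(Y)$. By Fedida's theorem \cite{Fedida,Molino}
there are a morphism $\rho\colon\Pi\to G$ and a locally trivial bundle
$D\colon\widetilde Y\to G$, defined on the universal covering, such that
$$D(\gamma x)=\rho(\gamma)D(x).$$
The fibers $X_h=D^{-1}(h)$ are the leaves of the lifted foliation. They are simply
connected because $\pi_2(G)=0$. The group $N=\ker\rho$ acts freely on each $X_h$,
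and the quotient is a leaf in $Y$.

Let $dh$ be a left Haar measure on $G$. Together with the Riemannian volume of the
leaves, it defines a $\Pi$-invariant measure $\mu$ on $\widetilde Y$, hence a
finite measure on $Y$. We fix a relatively compact Borel fundamental domain
$\mathcal D\subset\widetilde Y$.

The left invariant vector fields of $G$ lift to $\Pi$-invariant vector fields on
$\widetilde Y$. By composing their flows we obtain, for each $g\in G$, an
equivariant diffeomorphism $\psi_g$ of $\widetilde Y$ such that
$$\psi_g(X_h)=X_{hg}\quad\text{for all }h\in G.$$
It is bi-Lipschitz along the leaves, with a constant that depends on $g$ but not
on $h$.

\subsection{Molino's theorem}\label{MOLINO}
Let $\F$ be a Riemannian foliation on the compact manifold $M$, and let $P$ be a
connected component of the bundle of transverse orthonormal frames. The image of
$\pi_1(P)$ in $\pi_1(M)$ has index at most two. The foliation lifts to a foliation
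on $P$ whose leaves are the holonomy coverings of the leaves of $\F$. The closures
of the lifted leaves are the fibers of a locally trivial bundle $P\to W$, and the
foliation induced on each fiber $Y$ is a Lie foliation \cite{Molino}.

\section{The sphere at infinity}\label{SPHERE}

In this section $\F$ is any negatively curved Riemannian foliation on a compact
manifold $M$. For $x\in M$, let $p_x\colon X_x\to M$ be the universal covering of
the leaf through $x$, with a base point $o_x$ over $x$.

By compactness there is $\eta>0$ such that every $p_x$ is injective on the balls
of radius $2\eta$. In particular, the non-trivial deck transformations of $p_x$
have translation length at least $\eta$. There is also $\delta>0$ such that two
points of $X_x$ at distance exactly $\eta$ have images at distance greater than
$2\delta$ in $M$.

We say that a continuous map $\theta\colon X_x\to X_y$ is \emph{small} if
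$d(\theta o_x,o_y)<\eta/2$ and $d(p_y\theta z,p_xz)\leq\delta$ for all $z\in X_x$.

\begin{lemma}\label{SMALL}
Two small maps $\theta,\theta'\colon X_x\to X_y$ are everywhere at distance less
than $\eta$.
\end{lemma}

\begin{proof}
The continuous function $d(\theta z,\theta'z)$ is less than $\eta$ at $o_x$, and
it never takes the value $\eta$.
\end{proof}

\begin{prop}\label{MONODROMY}
The spheres $\partial X_x$ form a flat bundle over $M$. Let $S$ be its fiber and
$\sigma\colon\pi_1(M)\to\Homeo(S)$ its monodromy. Let $\widehat M\to M$ be a
regular covering whose fundamental group is contained in $\ker\sigma$, and let
$\widehat V$ be the pull-back of $V(\F)$. Then the leaves in $\widehat M$ are
simply connected, and there is a continuous equivariant map
$$\mathbf t\colon\widehat V\to S^{(3)}$$
whose restriction to the frame bundle of each leaf is a homeomorphism.
\end{prop}

\begin{proof}
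Fix a bundle-like metric. If $y$ is close to $x$, there is a short normal vector
$w$ at $x$ whose exponential lies in the plaque of $y$. Holonomy extends $w$ to a
normal field of constant length along $X_x$, and its exponential takes values in
the leaf through $y$ \cite{Reinhart1}. It lifts to a diffeomorphism
$\theta_{yx}\colon X_x\to X_y$. By compactness of $M$, the bi-Lipschitz constant
of $\theta_{yx}$ tends to $1$, and its displacement in $M$ tends to $0$, uniformly
as $d(x,y)\to0$.

If $x,y,z$ are close enough, both $\theta_{zy}\theta_{yx}$ and $\theta_{zx}$ are
small. By Lemma \ref{SMALL} they have the same boundary extension. Hence these
extensions define a flat structure. By the Morse lemma, the map that sends a unit
vector tangent to $\F$ to the endpoint of its ray is continuous for this
structure.

The monodromy along a loop contained in a leaf is the boundary extension of the
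corresponding deck transformation. If the loop is not null-homotopic in the leaf,
this extension has only two fixed points. Hence the leaves in $\widehat M$ are
simply connected. Finally, the flat bundle is trivial over $\widehat M$, and
$\mathbf t$ is given on each leaf by \eqref{FRAMES}.
\end{proof}

Lemma \ref{SMALL} shows that \emph{any} small quasi-isometry induces the parallel
transport of the flat structure. This has two consequences. First, the flat bundle
of the Lie foliation on the fiber $Y$ of Section \ref{MOLINO}, whose leaves carry
the metric lifted from $M$, is the pull-back of the flat bundle of $\F$. Second,
for a Lie foliation the maps $\psi_g$ induce the identity of $S$, because they are
compositions of small maps.

\begin{cor}\label{PROPER}
For a negatively curved Lie $G$-foliation on a compact manifold $Y$, the action of
$\Pi$ on $G\times S^{(3)}$ is properly discontinuous and cocompact.
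\end{cor}

\begin{proof}
The map $(D,\mathbf t)$ is an equivariant continuous bijection from the frame
bundle $\widetilde V$ over $\widetilde Y$ onto $G\times S^{(3)}$. By invariance of
domain, it is a homeomorphism.
\end{proof}

\section{The average length of closed geodesics}\label{LENGTH}

We consider a negatively curved Lie $G$-foliation on a compact manifold $Y$, with
the notation of Section \ref{LIEPRE}. For $a\in N$ and $h\in G$, let $\ell_h(a)$
be the translation length of $a$ on $X_h$. It is an upper semicontinuous function
of $h$. The aim of this section is the following result.

\begin{theorem}\label{AVERAGE}
Assume that the leaves have dimension $n\geq3$. For every $a\in N$ and every
compact set $U\subset G$ we have
$$\sup_{g\in G}\int_U\ell_{hg}(a)\,dh<\infty.$$
\end{theorem}

We denote by $c$ and $C$ positive constants that depend only on the foliated
manifold, the metric and the Haar measure. They never depend on $g$.

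\subsection{Two lemmas}
The first one is the linear isoperimetric inequality for $(n-2)$-cycles, written
in terms of forms. It is the only place in this section where $n\geq3$ is needed.

\begin{lemma}\label{SOBOLEV}
Let $X$ be as in Section \ref{NEG}, with $n\geq 3$. Let $z\in X$, and let $\alpha$
be a smooth $1$-form with compact support. In polar coordinates $(r,\vartheta)$
centered at $z$, put
$$u(r,\vartheta)=-\int_r^\infty\alpha(\partial_r)(s,\vartheta)\,ds.$$
Then
$$\int_{X\setminus\{z\}}|\alpha-du|\leq\frac1{n-2}\int_X|d\alpha|.$$
\end{lemma}

\begin{proof}
The form $\beta=\alpha-du$ vanishes on $\partial_r$, is zero for large $r$, and
satisfies $\mathcal L_{\partial_r}\beta=i_{\partial_r}d\alpha$. Hence, as
covectors at the point $\vartheta$ of the unit sphere,
\begin{equation}\label{RADIAL}
\beta_r=-\int_r^\infty(i_{\partial_r}d\alpha)_s\,ds.
\end{equation}
Let $J(r)$ be the volume density at $(r,\vartheta)$, and let $|\xi|_r$ be the norm
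of a covector $\xi\neq0$ for the metric of the sphere of radius $r$. Choose a
unimodular basis $e_1,\dots,e_{n-1}$ at $\vartheta$ such that $\xi(e_1)=1$ and
$e_2,\dots,e_{n-1}\in\ker\xi$. Then $|\xi|_rJ(r)$ is the $(n-2)$-dimensional
volume spanned by $e_2,\dots,e_{n-1}$ at radius $r$. The principal curvatures of
the spheres are at least $1$, so the logarithmic derivative of this volume is at
least $n-2$. Therefore
$$|\xi|_rJ(r)\leq e^{-(n-2)(s-r)}|\xi|_sJ(s)\quad\text{for }s\geq r.$$
By \eqref{RADIAL},
$$|\beta|(r,\vartheta)J(r)\leq
\int_r^\infty e^{-(n-2)(s-r)}|d\alpha|(s,\vartheta)J(s)\,ds.$$
We conclude by integrating in $r$ and $\vartheta$.
\end{proof}

The second lemma encodes the geodesic segments as integrable functions on the unit
tangent bundle $T^1X_h$, with its Liouville measure $dv$. We write $\|\cdot\|$ for
the $L^1$ norm.

\begin{lemma}\label{COCYCLE}
For $y,y'\in X_h$ there is a function $q(y,y')\in L^1(T^1X_h)$ such that
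$q(y,y')(v)$ is continuous in all the variables and $\Pi$-invariant, and:
\begin{enumerate}
\item $q(y,y')=-q(y',y)$, and $q(y,y')$ vanishes on the vectors based at distance
greater than $1$ from the segment $[y,y']$;
\item $\|q(y,y')+q(y',y'')-q(y,y'')\|\leq C$;
\item $\|q(y,y')\|\geq c\,d(y,y')-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $r<1$ and a smooth function $\chi\geq0$, equal to $1$ on $[0,r/2]$ and
to $0$ on $[r,\infty)$. For a unit vector $v$ based at $p$, put
$$\lambda_v=\langle\exp_p^{-1}(\cdot),v\rangle,\qquad
\omega_v=\chi(d(p,\cdot))\,d\lambda_v,\qquad
q(y,y')(v)=\int_{[y,y']}\omega_v.$$
Property (1) is clear. By compactness of $Y$, the function
$x\mapsto\int|d\omega_v(x)|\,dv$ is bounded. So (2) follows from Stokes' theorem,
applied to a cone of area at most $\pi$ bounded by the triangle $y,y',y''$.

For (3), let $m$ be a point of $[y,y']$ at distance at least $r$ from both ends.
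Let $v$ be based in the ball $B(m,r/4)$, and make an angle less than $\pi/6$ with
the parallel translate of the direction of the segment at $m$. If $r$ is small
enough, then $d\lambda_v$ is at least $1/2$ on the unit tangent vectors of the
segment inside $B(p,r)$. Hence $q(y,y')(v)\geq r/4$. These vectors form a set of
measure at least $c$, and points $m$ spaced at distance $r$ give disjoint sets.
\end{proof}

\subsection{Proof of Theorem \ref{AVERAGE}}
Fix $g\in G$ and write $\psi=\psi_g$. For $x,x'\in X_h$, put
$$\phi(x,x')=q(\psi x,\psi x')\in L^1(T^1X_{hg}).$$
Then
\begin{equation}\label{DEFECT}
\|\phi(x,x')+\phi(x',x'')-\phi(x,x'')\|\leq C.
\end{equation}
Although $\phi$ may be very large when $g$ is large, we shall see that it is
bounded on average after correcting it by a coboundary.

\medskip
\emph{Step 1. Smoothing.} By normalizing a cut-off function of the distance, we
obtain a smooth invariant kernel $\kappa(x,y)\geq0$ on the pairs of points of the
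same leaf. It is supported where $d(x,y)\leq1$, and it satisfies
$\int\kappa(x,y)\,dy=1$ and $|d_x\kappa|\leq C$. For $v\in T^1X_{hg}$, define a
$1$-form on $X_h$ by
$$\alpha_v(x)=\iint\kappa(x,y)\,d_x\kappa(x,y')\,\phi(y,y')(v)\,dy\,dy'.$$
Let $z(v)\in X_h$ be the preimage by $\psi$ of the base point of $v$. Since $\psi$
is bi-Lipschitz, $\alpha_v$ is bounded and is supported in a ball centered at
$z(v)$. The bound and the radius depend only on $g$.

Given $x_0\in X_h$, put $f_v(x)=\int\kappa(x,y)\,\phi(x_0,y)(v)\,dy$. As
$\int d_x\kappa(x,y')\,dy'=0$, we have
$$\alpha_v-df_v=\iint\kappa(\cdot,y)\,d\kappa(\cdot,y')\,
\bigl[\phi(x_0,y)+\phi(y,y')-\phi(x_0,y')\bigr](v)\,dy\,dy'.$$
By \eqref{DEFECT}, this formula and its exterior derivative give, at every point
$x$,
\begin{equation}\label{BOUNDS}
\int|\alpha_v-df_v|(x)\,dv\leq C,\qquad\int|d\alpha_v|(x)\,dv\leq C.
\end{equation}

Let $k(x)=\int\kappa(x,y)\,\phi(x,y)\,dy$. If we take $x_0=x$, then $f(x)=k(x)$,
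and $\|f(x')-\phi(x,x')-k(x')\|\leq C$ by \eqref{DEFECT}. So the first inequality
in \eqref{BOUNDS} yields
\begin{equation}\label{COMPARE}
\Bigl\|\phi(x,x')+k(x')-k(x)-\int_{[x,x']}\alpha\Bigr\|\leq C(1+d(x,x')).
\end{equation}

\medskip
\emph{Step 2. The correction.} Let $u_v$ be the function given by Lemma
\ref{SOBOLEV} for the form $\alpha_v$ and the center $z(v)$. It depends measurably
and equivariantly on $v$. For fixed $x$, the function $v\mapsto u_v(x)$ is bounded
and has compact support, so it defines an element $u(x)\in L^1(T^1X_{hg})$.
Consider the $\Pi$-invariant function
$$E(x)=\int|\alpha_v-du_v|(x)\,dv.$$
We claim that
\begin{equation}\label{ENERGY}
\int_{\mathcal D}E\,d\mu\leq C.
\end{equation}
The space of triples $(h,x,v)$, with $x\in X_h$ and $v\in T^1X_{hg}$, carries the
$\Pi$-invariant measure $dh\,dx\,dv$. Each of the conditions $x\in\mathcal D$ and
$z(v)\in\mathcal D$ defines a fundamental domain. Hence a non-negative invariant
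function has the same integral on both. On the second one, $x$ runs over the whole
leaf for fixed $(h,v)$, so Lemma \ref{SOBOLEV} applies. We obtain
\begin{align*}
\int_{x\in\mathcal D}|\alpha_v-du_v|(x)
&=\int_{z(v)\in\mathcal D}|\alpha_v-du_v|(x)\\
&\leq\frac1{n-2}\int_{z(v)\in\mathcal D}|d\alpha_v|(x)
=\frac1{n-2}\int_{x\in\mathcal D}|d\alpha_v|(x).
\end{align*}
The last integral is bounded by \eqref{BOUNDS}, which proves \eqref{ENERGY}.

Now put $A(x)=k(x)-u(x)$ and
$$e(x,x')=\|\phi(x,x')+A(x')-A(x)\|.$$
The functions $e(x,x')$ and $\|A(x)\|$ are finite and $\Pi$-invariant, and $e$ is
symmetric. By \eqref{DEFECT},
\begin{equation}\label{TRIANGLE}
e(x,x'')\leq e(x,x')+e(x',x'')+C.
\end{equation}
For almost every $v$ the segment $[x,x']$ avoids $z(v)$. So \eqref{COMPARE} gives
$$e(x,x')\leq C(1+d(x,x'))+\int_{[x,x']}E.$$
We integrate this inequality over $x'\in B(x,R)$, in polar coordinates, and then
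over $x\in\mathcal D$. The leafwise geodesic flow on $Y$ preserves the measure
defined by $\mu$ and the volume of the unit spheres. Hence \eqref{ENERGY} implies
\begin{equation}\label{MEAN}
\int_{\mathcal D}\int_{B(x,R)}e(x,x')\,dx'\,d\mu(x)\leq C_R,
\end{equation}
where $C_R$ does not depend on $g$.

\medskip
\emph{Step 3. Closed geodesics.} Let $x\in X_h$. The element $a\in N$ preserves
$X_h$ and $X_{hg}$, and it commutes with $\psi$. By Lemma \ref{COCYCLE}(3) and
\eqref{TRIANGLE}, for all $j\geq1$ we have
$$c\,j\,\ell_{hg}(a)-C-2\|A(x)\|\leq e(x,a^jx)\leq j\,(e(x,ax)+C).$$
Divide by $j$ and let $j\to\infty$. Using \eqref{TRIANGLE} again, we get
\begin{equation}\label{POINTWISE}
c\,\ell_{hg}(a)\leq e(x',x)+e(x',ax)+C\quad\text{for all }x,x'\in X_h.
\end{equation}

Choose a compact set $K\subset\widetilde Y$ such that $K_h=K\cap X_h$ contains a
unit ball for every $h\in U$. There is $R$ such that $K_h\cup aK_h$ has diameter
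at most $R$ in $X_h$ for all $h\in U$. We integrate \eqref{POINTWISE} over
$x,x'\in K_h$ and $h\in U$. Since $K$ is covered by finitely many translates of
$\mathcal D$, the integral of the right-hand side is bounded by means of
\eqref{MEAN}. Neither $K$ nor $R$ depends on $g$, so the theorem follows. \qed

\section{Lie foliations}\label{LIE}

We keep the hypotheses of Theorem \ref{AVERAGE}. From now on we assume that the
leaves are not simply connected, that is, $N\neq\{1\}$. We shall prove:

\begin{theorem}\label{LIETH}
The group $\sigma(\Pi)$ acts properly discontinuously and cocompactly on
$S^{(3)}$.
\end{theorem}

\subsection{Centralizers}
Each non-trivial element of $N$ has an attracting and a repelling fixed point in
$S$. In particular $N$ is torsion-free.

\begin{lemma}\label{THREE}
There are non-trivial elements $a_1,a_2\in N$ with different pairs of fixed
points.
\end{lemma}

\begin{proof}
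Otherwise the common pair $\{\xi_-,\xi_+\}$ would be $\Pi$-invariant, because $N$
is normal. Consider the distance from a point of $\widetilde Y$ to the geodesic of
its leaf that joins $\xi_-$ to $\xi_+$. This function is $\Pi$-invariant. It is
bounded on compact sets, by the homeomorphism
$\widetilde V\cong G\times S^{(3)}$. So it is bounded, which is absurd.
\end{proof}

We fix a triple $t_0\in S^{(3)}$ made of fixed points of $a_1$ or $a_2$. For a
finite set $F\subset N$ containing $a_1$ and $a_2$, let $\Pi_F$ be its centralizer
in $\Pi$, and put $\Gamma_F=\rho(\Pi_F)$. Notice that $\Pi_F$ fixes $t_0$.

\begin{lemma}\label{DISCRETE}
For each compact set $U\subset G$, the number of elements $\gamma\in\Pi_F$ such
that $\rho(\gamma)h\in hU$ is bounded independently of $h\in G$. In particular
$\rho$ is injective on $\Pi_F$, and $\Gamma_F$ is discrete.
\end{lemma}

\begin{proof}
By Corollary \ref{PROPER}, there is a compact set $K\subset G\times S^{(3)}$ that
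meets every orbit. Choose $\beta\in\Pi$ with $\beta^{-1}(h,t_0)\in K$. If $\gamma$
is as in the statement, then $\beta^{-1}\gamma\beta$ sends this point into the
compact set $KU$, where $U$ acts on the right on the first factor. Only finitely
many elements of $\Pi$ send a point of $K$ into $KU$. Finally, $\Pi_F\cap N$ is
finite, hence trivial.
\end{proof}

\begin{prop}\label{LATTICE}
The group $\Gamma_F$ is a cocompact lattice in $G$.
\end{prop}

\begin{proof}
For $R>0$, let $\Omega_R$ be the set of $h\in G$ for which some $x\in X_h$
satisfies $d(x,ax)\leq R$ for all $a\in F$.

First we check that $\Omega_R$ has relatively compact image in
$Z=\Gamma_F\backslash G$. Write such a point as $x=\beta x_0$, with
$x_0\in\mathcal D$. The elements $\beta^{-1}a\beta$, $a\in F$, move $x_0$ by at
most $R$, so they belong to a fixed finite set. Hence $\beta$ lies in one of
finitely many cosets $\Pi_F\beta_i$, and
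$h\in\Gamma_F\,\rho(\beta_i)D(\mathcal D)$.

Let $m$ be the measure on $Z$ induced by $dh$. It satisfies
$m(Ag)=\Delta(g)m(A)$, where $\Delta$ is the modular function of $G$. Let $U$ be a
compact neighborhood of the identity that embeds in $Z$, and let $\overline U$ be
its image. We apply Theorem \ref{AVERAGE} to the elements of $F\cup F^2$. By
Markov's inequality and Theorem \ref{BOCHI}, there is $R$ such that, for
\emph{every} $g\in G$, we have $hg\in\Omega_R$ for all $h$ in a subset of $U$ of
at least half its measure. So there is a compact set $K\subset Z$ with
\begin{equation}\label{NOESCAPE}
m(\overline Ug\cap K)\geq\tfrac12\,\Delta(g)\,m(\overline U)
\quad\text{for all }g\in G.
\end{equation}

It follows that $\Delta$ is bounded, so $\Delta=1$ and $G$ acts unitarily on
$L^2(Z)$. Consider the closed convex hull of the characteristic functions of the
sets $\overline Ug$. Its element of minimal norm is $G$-invariant, hence constant.
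By \eqref{NOESCAPE} it is not zero. Therefore $m(Z)<\infty$.

By Lemma \ref{DISCRETE}, applied to $UU^{-1}$, the images in $Z$ of the sets $hU$
have measure bounded below. So a maximal disjoint family of such images is finite.
The corresponding sets $hUU^{-1}$ cover $Z$, which is therefore compact.
\end{proof}

\subsection{The coset graph}\label{GRAPH}
Put $F_0=\{a_1,a_2\}$ and $\Pi_0=\Pi_{F_0}$. For $\gamma\in\Pi$, the group
$\Pi_0\cap\gamma\Pi_0\gamma^{-1}$ is the centralizer of
$F_0\cup\gamma F_0\gamma^{-1}$. By Lemma \ref{DISCRETE} and Proposition
\ref{LATTICE}, it has finite index in $\Pi_0$. In other words, the orbits of
$\Pi_0$ in $\Pi/\Pi_0$ are finite.

Fix a finite generating set of $\Pi$. Let $\mathcal G$ be the graph with vertex
set $\Pi/\Pi_0$ in which $\gamma\Pi_0$ is joined to $\gamma s\Pi_0$, for every
$\gamma\in\Pi$ and every generator $s$. This graph is connected and locally
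finite. Since $\rho$ maps $\Pi_0$ isomorphically onto a cocompact lattice, the
action of $\Pi$ on $G\times\Pi/\Pi_0$ is properly discontinuous and cocompact.

Define an equivariant map $\Phi\colon\widetilde Y\to\mathcal G$ by
$\Phi(x)=\beta\Pi_0$ for $x\in\beta\mathcal D$.

\begin{lemma}\label{QI}
The restriction of $\Phi$ to each leaf $X_h$ is a quasi-isometry. Hence
$\mathcal G$ is hyperbolic, and there is a $\Pi$-equivariant homeomorphism
$S\cong\partial\mathcal G$.
\end{lemma}

\begin{proof}
The map $\Phi$ is coarsely Lipschitz on $\widetilde Y$, by equivariance and
cocompactness.

Suppose that $x,x'\in X_h$ have images at distance at most $R$. After a
translation we can assume that $x\in\mathcal D$. If $x'\in\beta\mathcal D$, then
$\rho(\beta)$ lies in a fixed compact set and $\beta\Pi_0$ in a finite set
depending only on $R$. So $\beta$ belongs to a finite set, and the distance from
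$x$ to $x'$ in $X_h$ is bounded in terms of $R$.

Now let $w$ be a vertex. There is $\beta\in\Pi$ such that $w=\beta\Pi_0$ and
$h'=\rho(\beta)^{-1}h$ lies in a fixed compact subset of $G$. The leaf $X_{h'}$
has a point $x_0$ in a fixed compact subset of $\widetilde Y$. Then
$\beta x_0\in X_h$, and $\Phi(\beta x_0)$ is at bounded distance from $w$.

So $\Phi|_{X_h}$ is a coarse equivalence between geodesic spaces, that is, a
quasi-isometry. For each $g$, the maps $\Phi\circ\psi_g$ and $\Phi$ are at bounded
distance. Hence the induced homeomorphism $S\to\partial\mathcal G$ does not depend
on $h$, and it is equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LIETH}]
The stabilizer of a vertex in the automorphism group of the locally finite graph
$\mathcal G$ is a second countable profinite group. It acts continuously on
$\partial\mathcal G\cong S^{n-1}$. Its quotient by the kernel of this action is
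profinite, and it is a Lie group by Theorem \ref{HSTH}. So this quotient is
finite. In particular $\sigma(\Pi_0)$ is finite.

By Proposition \ref{LATTICE}, it follows that $G=\rho(\ker\sigma)\,U$ for some
compact set $U$. Let $K\subset S^{(3)}$ be compact, and let $\gamma\in\Pi$ satisfy
$\gamma K\cap K\neq\emptyset$. Without changing $\sigma(\gamma)$ we can assume
that $\rho(\gamma)\in U$. Then $\gamma$ sends a point of $\{1\}\times K$ into
$U\times K$. By Corollary \ref{PROPER} there are only finitely many such
elements, so the action of $\sigma(\Pi)$ on $S^{(3)}$ is properly discontinuous.
It is cocompact by the same corollary.
\end{proof}

\section{Riemannian foliations}\label{GLOBAL}

\subsection{Proof of the main result}
Let $\F$ be as in Theorem \ref{MAIN}, and put $Q=\sigma(\pi_1(M))$.

\begin{prop}\label{HYPERBOLIC}
The group $Q$ acts properly discontinuously and cocompactly on $S^{(3)}$. Hence it
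is word hyperbolic, with boundary $S$.
\end{prop}

\begin{proof}
Let $Y\to P\to W$ be the bundle of Section \ref{MOLINO}. Some leaf $L$ of $\F$ has
trivial holonomy \cite{EMT}. We choose the fiber $Y$ so that it contains a lifted
leaf over $L$. This lifted leaf is diffeomorphic to $L$, so it is not simply
connected.

Let $Q_Y\subset Q_P\subset Q$ be the images of $\pi_1(Y)$ and $\pi_1(P)$. By
Theorem \ref{LIETH}, the group $Q_Y$ acts properly discontinuously and cocompactly
on $S^{(3)}$. By Theorem \ref{BOWDITCH}, it is word hyperbolic with boundary $S$.

The homotopy sequence of the bundle shows that $Q_Y$ is normal in $Q_P$. A
homeomorphism of $S$ that commutes with $Q_Y$ fixes the attracting points of its
elements of infinite order. These points are dense, so it is the identity. Hence
$Q_P/Q_Y$ embeds in $\Out(Q_Y)$, which is finite by Theorem \ref{PAULIN}. As $Q_P$
has index at most two in $Q$, the group $Q_Y$ has finite index in $Q$, and the
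statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Let $\widehat M$ be the covering associated to $\ker\sigma$. By Proposition
\ref{MONODROMY}, its leaves are simply connected, and we have an equivariant map
$\mathbf t\colon\widehat V\to S^{(3)}$. The group $Q$ acts properly
discontinuously and cocompactly on both spaces, so $\mathbf t$ is proper.

The frame bundle of each leaf is the image of a continuous section of $\mathbf t$.
So it is closed in $\widehat V$, and it meets the compact set $\mathbf t^{-1}(t)$
for a fixed triple $t$. Thus all the leaves in $\widehat M$ are closed, have no
holonomy, and meet a fixed compact set $K\subset\widehat M$. A lifted bundle-like
metric is complete. Hence the leaf space $B$ is a Riemannian manifold and
$\widehat M\to B$ is a Riemannian submersion \cite{Reinhart2}, which is a locally
trivial bundle \cite{Hermann}. The manifold $B$ is compact because it is the image
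of $K$, and $Q$ acts on it by isometries. This proves (1).

Let $X$ be a fiber. Every translate of $X$ meets $K$, and $Q$ acts cocompactly on
$\widehat M$. So $X$ is at bounded distance from every point of $\widehat M$. By
cocompactness and local triviality, two points of $X$ at distance at most $R$ in
$\widehat M$ are at a distance in $X$ that is bounded in terms of $R$. Hence the
inclusion of $X$ is a quasi-isometry. With Proposition \ref{HYPERBOLIC}, this
proves (2).

Finally, the projection onto $B$ and the map $\mathbf t$ define an equivariant
proper continuous bijection $\widehat V\to B\times S^{(3)}$. It is a
homeomorphism, and (3) follows by passing to the quotient.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CORMAIN}]
The holonomy pseudogroup of $\F$ is equivalent to the one generated by $Q$ on $B$.
So the structural Lie algebra is that of the closure of the image of $Q$ in the
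isometry group of $B$, which is compact. This proves (1).

The basic forms of $\F$ are the $Q$-invariant forms on $B$. In the orientable case
the volume form of $B$ is invariant, and it is not exact because $B$ is compact.
So $\F$ is unimodular, and it is taut by Masa's theorem \cite{Masa}.

If the Ricci curvature of $B$ is negative, its isometry group is finite by
Bochner's theorem. Then the orbits of $Q$ in $B$ are finite, and the leaves of
$\F$ are compact.
\end{proof}

\begin{remark}
Assume that $Q$ is torsion-free and $n\geq6$. By \cite{BLW}, $Q$ is the
fundamental group of a compact aspherical topological $n$-manifold $L$. Both
$\widehat M$ and $B\times\widetilde L$ are free $Q$-spaces that fiber over $B$
with contractible fibers. So there are equivariant maps over $B$ in both
directions, and their compositions are equivariantly homotopic to the identity
over $B$. Thus $\F$ itself is leafwise homotopy equivalent to the suspension
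$Q\backslash(B\times\widetilde L)$.
\end{remark}

\subsection{Examples}\label{EXAMPLES}
We finish by showing that the hypotheses on the topology and on the dimension of
the leaves are needed.

\begin{example}
Let $\Gamma$ be a torsion-free irreducible cocompact lattice in the product of two
copies of the group of orientation preserving isometries of $\mathbb H^n$, with
$n\geq3$. The first projection defines a transversely hyperbolic foliation on
$\Gamma\backslash(\mathbb H^n\times\mathbb H^n)$. Its leaves are dense and have
constant negative curvature, and the generic leaf is simply connected. Part (3) of
Corollary \ref{CORMAIN} fails, so the conclusion of Theorem \ref{MAIN} fails too.
\end{example}

\begin{example}
Let $M$ be a compact hyperbolic $3$-manifold with $b_1(M)\geq2$ that fibers over
$S^1$. Choose a metric for which the fibers are negatively curved. Perturb the
closed $1$-form of the fibration to a closed form $\omega$ with a dense group of
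periods. If the perturbation is small, $\omega$ defines a negatively curved Lie
$\R$-foliation of dimension two. The fundamental group of each leaf contains the
commutator subgroup of $\pi_1(M)$, so it is not trivial.

If part (1) of Theorem \ref{MAIN} held, then $B$ would be a circle, and
$\pi_1(\widehat M)\cong\Z$ would be a normal subgroup of $\pi_1(M)$. This is
impossible for a hyperbolic $3$-manifold.
\end{example}

\begin{thebibliography}{99}

\bibitem{BLW} A. Bartels, W. L\"uck and S. Weinberger, \emph{On hyperbolic groups
with spheres as boundary}, J. Differential Geom. 86 (2010), 1--16.

\bibitem{BeF} M. Bestvina and M. Feighn, \emph{Stable actions of groups on real
trees}, Invent. Math. 121 (1995), 287--321.

\bibitem{Blumenthal} R. A. Blumenthal, \emph{Transversely homogeneous foliations},
Ann. Inst. Fourier 29 (1979), no. 4, 143--158.

\bibitem{Bowditch1} B. H. Bowditch, \emph{A topological characterisation of
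hyperbolic groups}, J. Amer. Math. Soc. 11 (1998), 643--667.

\bibitem{Bowditch2} B. H. Bowditch, \emph{Cut points and canonical splittings of
hyperbolic groups}, Acta Math. 180 (1998), 145--186.

\bibitem{BrF} E. Breuillard and K. Fujiwara, \emph{On the joint spectral radius
for isometries of non-positively curved spaces and uniform growth}, Ann. Inst.
Fourier 71 (2021), 317--391.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive
curvature}, Springer, 1999.

\bibitem{Carriere} Y. Carri\`ere, \emph{Flots riemanniens}, Ast\'erisque 116
(1984), 31--52.

\bibitem{EMT} D. B. A. Epstein, K. C. Millett and D. Tischler, \emph{Leaves
without holonomy}, J. London Math. Soc. 16 (1977), 548--552.

\bibitem{FG} F. T. Farrell and A. Gogolev, \emph{On bundles that admit fiberwise
hyperbolic dynamics}, Math. Ann. 364 (2016), 401--438.

\bibitem{Fedida} E. Fedida, \emph{Sur les feuilletages de Lie}, C. R. Acad. Sci.
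Paris S\'er. A 272 (1971), 999--1001.

\bibitem{Hermann} R. Hermann, \emph{A sufficient condition that a mapping of
Riemannian manifolds be a fibre bundle}, Proc. Amer. Math. Soc. 11 (1960),
236--242.

\bibitem{LKM} N. Lazarovich, S. Krishna M S and M. Mj, \emph{Average distortion of
commensurators of hyperbolic groups}, arXiv:2606.27085.

\bibitem{MM} E. Mac\'ias-Virg\'os and P. L. Mart\'in-M\'endez,
\emph{Non-unimodular transversely homogeneous foliations}, arXiv preprint, 2020.

\bibitem{Masa} X. Masa, \emph{Duality and minimality in Riemannian foliations},
Comment. Math. Helv. 67 (1992), 17--27.

\bibitem{MN} G. Meigniez and H. Nozawa, \emph{Rigidity of Lie foliations with
locally symmetric leaves}, arXiv:2505.17633.

\bibitem{Mineyev} I. Mineyev, \emph{Straightening and bounded cohomology of
hyperbolic groups}, Geom. Funct. Anal. 11 (2001), 807--839.

\bibitem{Molino} P. Molino, \emph{Riemannian foliations}, Progress in Mathematics
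73, Birkh\"auser, 1988.

\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological transformation
groups}, Interscience, 1955.

\bibitem{HS} OpenAI, \emph{The Hilbert--Smith conjecture in every finite
dimension}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Pardon} J. Pardon, \emph{The Hilbert--Smith conjecture for
three-manifolds}, J. Amer. Math. Soc. 26 (2013), 879--899.

\bibitem{Paulin} F. Paulin, \emph{Outer automorphisms of hyperbolic groups and
small actions on $\R$-trees}, in Arboreal group theory, Springer, 1991, 331--343.

\bibitem{Reinhart1} B. L. Reinhart, \emph{Foliated manifolds with bundle-like
metrics}, Ann. of Math. 69 (1959), 119--132.

\bibitem{Reinhart2} B. L. Reinhart, \emph{Closed metric foliations}, Michigan
Math. J. 8 (1961), 7--9.

\bibitem{Zimmer} R. J. Zimmer, \emph{Arithmeticity of holonomy groups of Lie
foliations}, J. Amer. Math. Soc. 1 (1988), 35--58.

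\end{thebibliography}

\end{document}
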